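\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\embeds}{\stackrel{s}{\hookrightarrow}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\ww}{\mathbf{w}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\begin{document}

\title{Short proofs of two theorems on infinite staircases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cristofaro-Gardiner, Holm, Mandini and Pires proved that an infinite staircase in the ellipsoid embedding function of a finite type convex toric domain accumulates on the volume curve, at a root of an explicit quadratic. They also computed the staircases of six families of rational targets. We give short proofs of both theorems, starting from the standard embedding criteria. In the first, one comparison with a tangent line of the volume curve replaces the analysis of obstructed intervals. In the second, an elementary induction on the number of lattice points in a triangle replaces almost toric fibrations.
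\end{abstract}

\maketitle

\section{Introduction}

McDuff and Schlenk \cite{MS} discovered that the problem of symplectically embedding an ellipsoid
\[
E(u,v)=\bigl\{(z_1,z_2)\in\C^2:\ \pi|z_1|^2/u+\pi|z_2|^2/v<1\bigr\}
\]
into a ball $B(r)=E(r,r)$ is governed by a staircase built from Fibonacci numbers. Similar staircases were found for the cube \cite{FM} and for $E(2,3)$ \cite{CK}. Cristofaro-Gardiner, Holm, Mandini and Pires \cite{CHMP} then placed these examples in a common framework. Our aim is to simplify the proofs of their two theorems about staircases.

A \textbf{convex toric domain} $X\subset\C^2$ is the preimage under $(z_1,z_2)\mapsto(\pi|z_1|^2,\pi|z_2|^2)$ of a compact convex neighborhood $\Omega$ of the origin in $\R^2_{\ge0}$. Its \textbf{negative weight expansion} $(b;b_1,b_2,\dots)$ records how $\Omega$ is obtained from a triangle of size $b$ by cutting away triangles of sizes $b_i$; see \cite[\S2.2]{CG}. We always assume that $X$ has \textbf{finite type}, meaning that the expansion is a finite list $(b;b_1,\dots,b_N)$. Put
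\[
\per=3b-\sum b_i,\qquad \vol=b^2-\sum b_i^2>0 .
\]
Writing $\lambda X$ for $X$ with its symplectic form multiplied by $\lambda$, we define the \textbf{ellipsoid embedding function} and the \textbf{volume curve} by
\[
c_X(a)=\inf\{\lambda:\ E(1,a)\embeds\lambda X\},\qquad V(a)=\sqrt{a/\vol},\qquad a\ge1 .
\]
The function $c_X$ is continuous, because $E(1,a)\subset E(1,a')\subset E(a'/a,a')$ for $a\le a'$. It has an \textbf{infinite staircase} if it has infinitely many singular (that is, non-smooth) points.

\subsection{Accumulation points}

The first theorem says where a staircase can be.

\begin{theorem}[{\cite[Theorem 1.13]{CHMP}}]\label{thm:acc}
Let $X$ be a convex toric domain of finite type such that $c_X$ has an infinite staircase. Then the singular points of $c_X$ form a bounded set with exactly one limit point $a_0$. This point solves
\begin{equation}\label{eq:quad}
a^2-\Bigl(\frac{\per^2}{\vol}-2\Bigr)a+1=0,
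\end{equation}
and $c_X(a_0)=V(a_0)$.
\end{theorem}

\subsection{Six staircases}

Each row of Table~\ref{tab:seeds} has $\per=\vol=K+2$, and defines a sequence $g$ by the recurrence $g(n+2J)=Kg(n+J)-g(n)$. We abbreviate
\[
p_n=g(n+J),\qquad q_n=g(n),\qquad s_n=p_n+q_n .
\]

\begin{table}[ht]
\centering
\begin{tabular}{|c||c|c|c|}
\hline
Negative weight expansion & $K$ & $J$ & $g(0),\dots,g(2J-1)$\\ \hline\hline
$(3)$ & 7 & 2 & $2,1,1,2$\\
$(4;2,2)$ & 6 & 2 & $1,1,1,3$\\
$(3;1,1,1)$ & 4 & 2 & $1,1,1,2$\\
$(3;1,1,1,1)$ & 3 & 2 & $1,2,1,3$\\
$(3;1)$ & 6 & 3 & $1,1,1,1,2,4$\\
$(3;1,1)$ & 5 & 3 & $1,1,1,1,2,3$\\ \hline
\end{tabular}
\medskip
\caption{The six families.}\label{tab:seeds}
\end{table}

\begin{theorem}[{\cite[Theorem 1.19]{CHMP}}]\label{thm:six}
Let $X$ be a convex toric domain whose negative weight expansion appears in Table~\ref{tab:seeds}. Define outer and inner corners by
\[
O_n=\Bigl(\frac{p_n}{q_n},\frac{p_n}{s_n}\Bigr),\qquad
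I_n=\Bigl(\frac{p_n\,s_{n+1}}{s_n\,q_{n+1}},\frac{p_n}{s_n}\Bigr).
\]
Then the graph of $c_X$ contains the polygonal path $I_0,O_1,I_1,O_2,\dots$, whose segments alternately lie on lines through the origin and on horizontal lines. In particular, $c_X$ has an infinite staircase.
\end{theorem}

\subsection*{Organization of the paper}
Section~\ref{sec:tools} states the two embedding criteria that we use. Both predate \cite{CHMP}, where they are also taken as input, and we use no result of \cite{CHMP} itself. Sections~\ref{sec:acc} and~\ref{sec:six} prove Theorems~\ref{thm:acc} and~\ref{thm:six}, independently of each other.

\subsection*{Relation to earlier work}
The proof of Theorem~\ref{thm:acc} in \cite{CHMP}, and that of its extension to infinite type in \cite{CMM}, rest on the error vector of \cite{MS}. So does ours. The original argument shows that each obstructed interval has a unique breakpoint, bounds the denominator of the breakpoint, bounds the length of its weight expansion by that denominator, and passes from breakpoints to singular points by a case analysis. We need none of these steps. Maximizing the difference between an obstruction and a tangent line of $V$ gives at once a point that is nearby and has a short weight expansion.

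For Theorem~\ref{thm:six} the method changes. The main difficulty is to find the embeddings at the inner corners. In \cite{CHMP,CV} they come from mutations of almost toric fibrations on closed manifolds, an approach continued in \cite{Ma1,Ma2}. McDuff and Siegel \cite{MSi} obtain them by constructing cuspidal curves and inflating. One must then transfer the embeddings from the closed manifold to $X$, using \cite[Theorem 1.4]{CHMP}. We need neither these constructions nor the transfer. The closest precedent is the work of Cristofaro-Gardiner and Kleinman \cite{CK}, who reduced the first three rows of Table~\ref{tab:seeds} to lattice point counts and evaluated these with Fourier--Dedekind sums and Rademacher reciprocity. We make the same kind of reduction, but obtain the count from the short Lemma~\ref{lem:key}, with a supplement for every third step of $(3;1)$.

The device of stripping the two legs from a triangle, used in that lemma, appears for irrational triangles in \cite{CLS}. What we add is the correspondence \eqref{eq:match}. Our outer corner obstructions are the ECH capacities used in \cite{CK,CHMP}, encoded by homology classes instead of lattice paths. Classes of this kind, and the shift relating them, appear in \cite{MM,MSi}; we use only their intersection numbers.

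\section{Background and tools}\label{sec:tools}

\subsection{ECH capacities and lattice points}

The ECH capacities $0=c_0\le c_1\le\cdots$ were introduced by Hutchings \cite{H1}. We need only the following facts.

\begin{theorem}[\cite{H1}; {\cite[Theorems 1.2 and A.1]{CG}}]\label{thm:ech}
We have $E(u,v)\embeds X$ if and only if $c_k(E(u,v))\le c_k(X)$ for all $k\ge0$. Here $c_k(E(u,v))$ is the $(k+1)$st smallest of the numbers $ui+vj$, $(i,j)\in\Z^2_{\ge0}$, counted with multiplicity, and
\[
c_k(X)=\inf_{k_1,\dots,k_N\ge0}\Bigl(c_{k+k_1+\dots+k_N}(B(b))-\sum c_{k_i}(B(b_i))\Bigr).
\]
\end{theorem}

We restate this in the notation of Riemann--Roch (compare \cite{W}). A \textbf{class} is a vector $A=(d;\tilde m_1,\dots,\tilde m_N)\in\Z^{1+N}$, and $A\cdot A'=dd'-\sum\tilde m_i\tilde m_i'$. Set $\omega=(b;b_1,\dots,b_N)$ and $\kappa=(3;1,\dots,1)$, and define
\[
\chi(A)=1+\tfrac12(A\cdot A+\kappa\cdot A)=\tbinom{d+2}{2}-\sum\tbinom{\tilde m_i+1}{2}\in\Z .
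\]
When $u$ and $v$ are understood, we write
\[
T(t)=\{(i,j)\in\Z^2_{\ge0}:\ ui+vj\le t\},\qquad L(t)=\#T(t).
\]

\begin{corollary}\label{cor:count}
We have $E(u,v)\embeds X$ if and only if $L(\omega\cdot A)\ge\chi(A)$ for every class $A$ with $d\ge0$ and $\omega\cdot A\ge0$.
\end{corollary}

\begin{proof}
Since $c_k(B(b))=db$ for $\binom{d+1}{2}\le k<\binom{d+2}{2}$, the capacity $c_k(X)$ is the infimum of $\omega\cdot A$ over the classes with nonnegative entries and $\chi(A)>k$. We may also allow negative $\tilde m_i$, because replacing one by zero lowers $\omega\cdot A$ without lowering $\chi(A)$. All these classes satisfy $\omega\cdot A\ge c_k(X)\ge0$. Finally, $c_k(E(u,v))\le t$ if and only if $L(t)>k$.
\end{proof}

\subsection{Weight expansions and obstructions}

The \textbf{weights} $1=w_1(a)\ge w_2(a)\ge\cdots\ge0$ of a number $a\ge1$ come from the Euclidean algorithm: start with $(x,y)=(1,a)$, record $\min(x,y)$, replace $(x,y)$ by $(\min(x,y),|x-y|)$, and repeat. Each $w_j$ is continuous. If $a=p/q$ in lowest terms, then only finitely many weights are nonzero, and
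\begin{equation}\label{eq:weights}
\sum w_j(a)^2=a,\qquad \sum w_j(a)=a+1-\tfrac1q
\end{equation}
by \cite[Lemma 1.2.6]{MS}. Indeed, step $j$ lowers $xy$ by $w_j^2$ and $x+y$ by $w_j$, and the algorithm reaches $(1/q,0)$.

Let $F_n$ be the set of $a\ge1$ with at most $n$ nonzero weights. Equivalently, a tie $x=y$ occurs in the first $n$ steps. Such an $a$ is rational and is determined by the outcomes of the comparisons before the tie, so $F_n$ is finite. It contains $1$. On an interval that avoids $F_n$ the first $n$ outcomes are constant, so $w_1,\dots,w_n$ are affine there.

Part (1) of the next theorem is \cite[Theorem 2.1]{CG}, which extends \cite{M}. Part (2) is the solution of the ball packing problem \cite{MP,Bi,LL}; see \cite[\S1.2]{MS} and \cite{H2}.

\begin{theorem}\label{thm:balls}\leavevmode
\begin{enumerate}
\item For rational $a$, we have $E(1,a)\embeds\lambda X$ if and only if the open balls $B(\lambda b_i)$ and $B(w_j(a))$ embed disjointly into $B(\lambda b)$.
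\item Open balls $B(r_1),\dots,B(r_n)$ embed disjointly into $B(r)$ if and only if $\sum r_i^2\le r^2$ and $\sum m_ir_i\le dr$ for all finite lists $(d;m_1,m_2,\dots)$ of nonnegative integers with $\sum m_i=3d-1$ and $\sum m_i^2=d^2+1$.
\end{enumerate}
\end{theorem}

Here and below, lists are padded with zeros as needed. A \textbf{test vector} of degree $d\ge1$ is a list $\mm=(\tilde m_1,\dots,\tilde m_N,m_1,\dots,m_{3d})$ of nonnegative integers with sum $3d-1$ and sum of squares $d^2+1$, in which some $m_j$ is nonzero. There are finitely many of each degree. Since $\sum\tilde m_i^2\le d^2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:area}
\alpha_{\mm}:=db-\sum\tilde m_ib_i\ \ge\ \delta d,\qquad\text{where }\ \delta:=b-\bigl(\textstyle\sum b_i^2\bigr)^{1/2}>0 .
\end{equation}
The \textbf{obstruction} defined by $\mm$ is the function $\mu_{\mm}(a)=\alpha_{\mm}^{-1}\sum m_jw_j(a)$. It is continuous, it is affine on each component of $[1,\infty)\setminus F_{3d}$, and $0\le\mu_{\mm}\le3/\delta$.

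\begin{corollary}\label{cor:sup}
For rational $a\ge1$ we have $c_X(a)=\max\bigl(V(a),\ \sup_{\mm}\mu_{\mm}(a)\bigr)$.
\end{corollary}

\begin{proof}
The conditions in Theorem~\ref{thm:balls} read $\lambda\ge V(a)$ and $\sum m_jw_j(a)\le\lambda(db-\sum\tilde m_ib_i)$. If all $m_j$ vanish, the latter does not depend on $\lambda$, and it holds because $E(1,a)$ embeds into some scaling of $X$. Otherwise it is strongest when the $m_j$ are in nonincreasing order, and then $m_j=0$ for $j>3d$.
\end{proof}

\section{Locating the accumulation point}\label{sec:acc}

Near a limit of singular points there are obstructions of arbitrarily large degree $d$ that exceed $V$. We move each of them to a nearby point of $F_{3d}$. There its error vector has at most $N+3d$ nonzero entries, and adding these up yields \eqref{eq:quad}.

\begin{proof}[Proof of Theorem~\ref{thm:acc}]
By Corollary~\ref{cor:sup} and continuity, $c_X=V$ wherever $V\ge3/\delta$. So the singular points form a bounded infinite set. Let $z$ be any limit point of it. The roots of \eqref{eq:quad} have product $1$, so at most one lies in $[1,\infty)$. It therefore suffices to show that $z$ is a root and that $c_X(z)=V(z)$.

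\medskip\noindent\textbf{Step 1: The error vector.}
For rational $a$, the vector
\[
\ww(a)=\frac1b\Bigl(b_1,\dots,b_N,\frac{w_1(a)}{V(a)},\frac{w_2(a)}{V(a)},\dots\Bigr)
\]
has Euclidean norm $1$, by \eqref{eq:weights}. Its inner product with a test vector $\mm$ of degree $d$ is $d+\frac{\alpha_{\mm}}{b}\bigl(\frac{\mu_{\mm}(a)}{V(a)}-1\bigr)$. Hence
\begin{equation}\label{eq:error}
\|\mm-d\,\ww(a)\|^2=1-\frac{2d\,\alpha_{\mm}}{b}\Bigl(\frac{\mu_{\mm}(a)}{V(a)}-1\Bigr).
\end{equation}
The left side is nonnegative, so with $C=b/(2\delta)$ we get from \eqref{eq:area} that
\begin{equation}\label{eq:close}
\mu_{\mm}(a)\le(1+C/d^2)\,V(a).
\end{equation}

\medskip\noindent\textbf{Step 2: The value at $z$.}
The maximum of $V$ and the obstructions of degree at most $k$ has only finitely many singular points. It therefore differs from $c_X$ at some point $a_k$ with $|a_k-z|<1/k$, which by continuity we may take to be rational. By Corollary~\ref{cor:sup}, $c_X(a_k)$ exceeds $V(a_k)$ and is the supremum at $a_k$ of the obstructions of degree greater than $k$. So there is a test vector $\mm_k$ of degree $d_k>k$ with $\mu_{\mm_k}(a_k)>V(a_k)$. Moreover \eqref{eq:close} gives $V(a_k)<c_X(a_k)\le(1+C/k^2)V(a_k)$, and thus $c_X(z)=V(z)$.

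\medskip\noindent\textbf{Step 3: The tangent line.}
The tangent line to $V$ at $a_k$ is
\[
\tau_k(a)=\tfrac12\bigl(\sqrt{a/a_k}+\sqrt{a_k/a}\,\bigr)\,V(a)\ \ge\ V(a).
\]
The continuous function $\mu_{\mm_k}-\tau_k$ on $[1,\infty)$ is positive at $a_k$, tends to $-\infty$, and is affine on each component of the complement of $F_{3d_k}$. So it attains a positive maximum at some $z_k\in F_{3d_k}$, and
\[
1\ \le\ \tfrac12\bigl(\sqrt{z_k/a_k}+\sqrt{a_k/z_k}\,\bigr)\ <\ \frac{\mu_{\mm_k}(z_k)}{V(z_k)}\ \le\ 1+\frac{C}{d_k^2}.
\]
It follows that $z_k/a_k\to1$, so $z_k\to z$. It also follows that $c_X(z_k)>V(z_k)$, so $z_k\ne z$ by Step 2. Therefore the denominator $q_k$ of $z_k$ tends to infinity.

\medskip\noindent\textbf{Step 4: Adding up the entries.}
The vector $\mm_k-d_k\ww(z_k)$ has norm less than $1$, by \eqref{eq:error}, and at most $N+3d_k$ nonzero entries. Computing the sum of its entries from \eqref{eq:weights} and applying Cauchy--Schwarz, we find
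\[
\left|\frac{d_k}{b}\Bigl(\per-\frac{z_k+1-1/q_k}{V(z_k)}\Bigr)-1\right|\le\sqrt{N+3d_k}.
\]
Dividing by $d_k$ and letting $k\to\infty$ gives $z+1=\per\cdot V(z)$. The square of this equation is \eqref{eq:quad}.
\end{proof}

\section{The existence of the six staircases}\label{sec:six}

We first collect the numerical data. We then bound $c_X$ from below at the outer corners and from above at the inner corners, using Corollary~\ref{cor:count} both times.

Fix a row of Table~\ref{tab:seeds}. Put $D=K+2=\omega\cdot\omega=\kappa\cdot\omega$, and let $\rho=\gcd(b,b_1,\dots,b_N)$, which divides $\omega\cdot A$ for every class $A$. We work in the lattice $H=\{A:\ \kappa\cdot A=\omega\cdot A\}$, which contains $\omega$. For $A,B\in H$,
\begin{equation}\label{eq:chi}
\chi(A)-\chi(A-B)=A\cdot B+\tfrac12(\omega\cdot B-B\cdot B).
\end{equation}
To produce an embedding, it is enough to check $L(\omega\cdot A)\ge\chi(A)$ for all $A\in H$ with $\omega\cdot A\ge0$. Indeed, in five rows $\omega=\kappa$ and every class lies in $H$. For $(4;2,2)$, let $G=\omega-\kappa=(1;1,1)$ and $e=A\cdot G$. Then $A+eG$ lies in $H$, has the same product with $\omega$ as $A$, and satisfies $\chi(A+eG)=\chi(A)+e(e+1)/2\ge\chi(A)$.

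Let $P_n=(p_n,q_n)$. The recurrence says that $P_{n+J}=SP_n$, where $S(x,y)=(Kx-y,x)$. The map $S$ lies in $SL_2(\Z)$ and sends the sector $\{x\ge y\ge0\}$ into itself. This sector contains $P_1,\dots,P_J$ (see Table~\ref{tab:data}), so all $p_n$ and $q_n$ are positive. Set
\[
x_n=p_n/q_n,\qquad \Delta_n=\det(P_{n+1},P_n)=p_{n+1}q_n-p_nq_{n+1}.
\]
Define classes $B_n\in H$ by the seeds in Table~\ref{tab:data} and the rule $B_{n+J}=p_n\omega-B_n$.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c||c|c|c|c|}
\hline
$\omega$ & $\rho$ & $P_0,\dots,P_J$ & $\Delta_0,\dots,\Delta_{J-1}$ & $B_0,\dots,B_{J-1}$\\ \hline\hline
$(3)$ & 3 & $(1,2),(2,1),(5,1)$ & $3,3$ & $(1),\ (1)$\\
$(4;2,2)$ & 2 & $(1,1),(3,1),(5,1)$ & $2,2$ & $(1;1,0),\ (2;1,1)$\\
$(3;1,1,1)$ & 1 & $(1,1),(2,1),(3,1)$ & $1,1$ & $(1;1,0,0),\ (1;0,0,0)$\\
$(3;1,1,1,1)$ & 1 & $(1,1),(3,2),(2,1)$ & $1,1$ & $(1;1,0,0,0),\ (3;1,1,1,1)$\\
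$(3;1)$ & 1 & $(1,1),(2,1),(4,1),(5,1)$ & $1,2,1$ & $(1;1),\ (1;0),\ (2;1)$\\
$(3;1,1)$ & 1 & $(1,1),(2,1),(3,1),(4,1)$ & $1,1,1$ & $(1;1,0),\ (1;0,0),\ (2;1,1)$\\ \hline
\end{tabular}
\medskip
\caption{Initial data.}\label{tab:data}
\end{table}

\begin{lemma}\label{lem:data}
For all $n\ge0$:
\begin{enumerate}
\item $\Delta_n=\rho$, except that $\Delta_n=2$ when $\omega=(3;1)$ and $n\equiv1\pmod3$. In particular, $x_n<x_{n+1}$.
\item $\omega\cdot B_n=s_n$ and $B_n\cdot B_n=p_nq_n-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n<J$ both statements can be read from Table~\ref{tab:data}. We have $\Delta_{n+J}=\Delta_n$ because $\det S=1$. If (2) holds for $n$, and $(p,q)=P_n$, then
\begin{align*}
\omega\cdot B_{n+J}&=Dp-(p+q)=(Kp-q)+p,\\
B_{n+J}\cdot B_{n+J}&=Dp^2-2p(p+q)+pq-1=(Kp-q)p-1.\qedhere
\end{align*}
\end{proof}

The classes $B_n$ give the obstructions at the outer corners.

\begin{proposition}\label{prop:outer}
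For all $n\ge0$ and $a\ge1$ we have $c_X(a)\ge\min(p_n,q_na)/s_n$.
\end{proposition}

\begin{proof}
We drop the index $n$. If the inequality fails, then $E(u,v)\embeds X$ for some $u>s/p$ and $v>s/q$. The points of $T(s)$ then satisfy $i/p+j/q<1$. By central symmetry, fewer than half of the lattice points of $[0,p]\times[0,q]$ do so. Hence
\[
L(\omega\cdot B)=L(s)<\tfrac12(p+1)(q+1)=\chi(B).
\]
The first entry of $B$ is positive, by Cauchy--Schwarz, since $B\cdot B\ge0$ and $\omega\cdot B>0$. This contradicts Corollary~\ref{cor:count}.
\end{proof}

For the inner corners, fix $n$. We write $P=(p,q)$, $s$, $B$ for the data with index $n$, and $P'=(p',q')$, $s'$, $B'$ for those with index $n+1$. From now on $T$ and $L$ refer to
\[
u=\frac sp=1+\frac1{x_n},\qquad v=\frac{s'}{q'}=1+x_{n+1}.
\]
Since $J\ge2$, we have $x_{n+1}<x_{n+J}=K-1/x_n$, which says that $u+v<D$.

\begin{lemma}\label{lem:key}
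Let $t$ be a positive integer. Suppose that every lattice point $(x,y)$ with $x+y=t$ in the open cone spanned by $P$ and $P'$ belongs to $\Z P+\Z P'$. Then
\[
L(t)\ge L(t-D)+t .
\]
\end{lemma}

\begin{proof}
Consider the $t+1$ points $(x,y)\in\Z^2_{\ge0}$ with $x+y=t$. Those with $qx\le py$ are those with $x\le t/u$, and those with $q'x\ge p'y$ are those with $y\le t/v$. The others, say $R$ in number, lie in the open cone. These three groups are disjoint, so
\[
\lfloor t/u\rfloor+\lfloor t/v\rfloor+1+R=t .
\]
Now $T(t)$ has $\lfloor t/u\rfloor+\lfloor t/v\rfloor+1$ points on the axes. Each of the $R$ points in the cone is $\alpha P+\beta P'$, for positive integers $\alpha,\beta$ with $\alpha s+\beta s'=t$. So the injective map
\begin{equation}\label{eq:match}
\alpha P+\beta P'\longmapsto(\alpha p,\ \beta q')
\end{equation}
produces $R$ points of $T(t)$ off the axes and on the line $ui+vj=t$. Finally, because $u+v<D$, the translate $T(t-D)+(1,1)$ consists of $L(t-D)$ points of $T(t)$ off the axes and strictly below that line.
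\end{proof}

\begin{proposition}\label{prop:inner}
For all $n\ge0$ there is an embedding $E(s_n/p_n,\ s_{n+1}/q_{n+1})\embeds X$.
\end{proposition}

\begin{proof}
We show that $L(t)\ge\chi(A)$ for all $A\in H$ with $t:=\omega\cdot A>-D$, by induction on the integer $t$. The intersection form is negative definite on $\omega^\perp$, so $A\cdot A\le t^2/D$ and
\[
\chi(A)\le1+\frac{t(t+D)}{2D}.
\]
Thus the integer $\chi(A)$ is at most $0=L(t)$ if $-D<t<0$, and at most $1=L(0)$ if $t=0$.

Now let $t>0$. Whenever Lemma~\ref{lem:key} applies, the induction hypothesis and \eqref{eq:chi} give
\[
L(t)\ \ge\ L(t-D)+t\ \ge\ \chi(A-\omega)+t\ =\ \chi(A).
\]

\medskip\noindent\textbf{Case 1: $\Delta_n=\rho$.}
The vectors $P$ and $P'$ lie in the lattice $\{(x,y)\in\Z^2:\ \rho\mid x+y\}$, by Lemma~\ref{lem:data}(2). This lattice has index $\rho=\Delta_n$, so they generate it. Since $\rho\mid t$, Lemma~\ref{lem:key} always applies.

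\medskip\noindent\textbf{Case 2: $\omega=(3;1)$ and $n=3k+1$.}
Here $D=8$, and $P=S^k(2,1)$ and $P'=S^k(4,1)$ are primitive vectors that generate a lattice of index $2$. We need three facts.
\begin{itemize}
\item $B+B'=r\omega$ for an integer $r$, because $B_1+B_2=\omega$. Thus $s+s'=8r$.
\item $s<s'<3s$, because $P'-P=S^k(2,0)$ and $3P-P'=S^k(2,2)$ are nonzero vectors in the sector $\{x\ge y\ge0\}$.
\item $uv<8$, because $8pq'-ss'=\det(SP,P')-\det(P',P)=3-2>0$.
\end{itemize}

Suppose that Lemma~\ref{lem:key} does not apply to $t$. Then $t=\alpha s+\beta s'$ with $\alpha,\beta\in\{\frac12,\frac32,\dots\}$. So either $t=(s+s')/2=4r$, or $t\ge(3s+s')/2>s'$. We claim that we may assume
\begin{equation}\label{eq:alt}
t>s\ \text{ and }\ A\cdot B\le ts/8,\qquad\text{or}\qquad t>s'\ \text{ and }\ A\cdot B'\le ts'/8 .
\end{equation}
If $t>s'$, this follows from $A\cdot B+A\cdot B'=rt=t(s+s')/8$. If $t=4r$, then $A^*=r\omega-A$ satisfies $\omega\cdot A^*=t$ and $\chi(A^*)=\chi(A)$. Moreover $A\cdot B+A^*\cdot B=rs=ts/4$, so the first alternative holds after replacing $A$ by $A^*$ if necessary.

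The two alternatives in \eqref{eq:alt} are exchanged by swapping the coordinate axes, and with them $(u,p,q,B)$ and $(v,q',p',B')$. So assume the first, and put $\sigma=A\cdot B$. Since $pu=s$, exactly $L(t-s)$ points of $T(t)$ have $i\ge p$. Since $pu<qv$, every $(i,j)\in\Z^2_{\ge0}$ with $qi+pj\le\sigma$ satisfies
\[
ui+vj\ \le\ \frac vp\,(qi+pj)\ \le\ \frac vp\cdot\frac{ts}{8}\ =\ \frac{uv}{8}\,t\ <\ t .
\]
We count those with $i<p$, as in Sylvester's count of the gaps of the semigroup generated by $p$ and $q$. As $i$ runs from $0$ to $p-1$, the numbers $\sigma-qi$ run through all residues modulo $p$. Therefore
\[
L(t)-L(t-s)\ \ge\ \sum_{i=0}^{p-1}\Bigl(\Bigl\lfloor\frac{\sigma-qi}{p}\Bigr\rfloor+1\Bigr)
=\sigma+\frac{p+q+1-pq}{2}=\chi(A)-\chi(A-B),
\]
where the last equality uses \eqref{eq:chi} and Lemma~\ref{lem:data}(2). By induction $L(t-s)\ge\chi(A-B)$, and so $L(t)\ge\chi(A)$.
\end{proof}

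\begin{example}
For the ball $B(3)$ and $n=1$ we have $P=(2,1)$, $P'=(5,1)$ and $E(u,v)=E(\frac32,6)$. Take $t=9$. The set $T(9)$ has eight points on the axes. The only point of the open cone with $x+y=9$ is $(7,2)=P+P'$, which \eqref{eq:match} sends to $(2,1)$. The translate of $T(0)$ is $\{(1,1)\}$. These are the ten points required by the class $A=(3)$, for which $\chi(A)=10$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:six}]
Let $a\ge1$ lie in $[x_n,x_{n+1}]$, and put
\[
\lambda=\max\Bigl(\frac1u,\frac av\Bigr)=\max\Bigl(\frac{p_n}{s_n},\ \frac{q_{n+1}\,a}{s_{n+1}}\Bigr).
\]
Proposition~\ref{prop:outer}, applied to $n$ and to $n+1$, gives $c_X(a)\ge\lambda$. Proposition~\ref{prop:inner} gives $E(1,a)\subset E(\lambda u,\lambda v)\embeds\lambda X$. Hence $c_X(a)=\lambda$. The two terms in the maximum agree at
\[
a=\frac vu=\frac{p_n\,s_{n+1}}{s_n\,q_{n+1}}=x_n\,\frac{1+x_{n+1}}{1+x_n},
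\]
which lies strictly between $x_n$ and $x_{n+1}$. (It is at least $1$: the only $x_n<1$ is $x_0=\frac12$ for the ball, where $v/u=1$.) So, over $a\ge1$, the graph runs horizontally from $O_n$ to $I_n$, and then along a line through the origin from $I_n$ to $O_{n+1}$. This is the asserted staircase.

Finally, the $x_n$ increase and satisfy $x_{n+J}=K-1/x_n$, so they converge to the root $a_0>1$ of $a^2-Ka+1$. The heights $x_n/(1+x_n)$ converge to $a_0/(1+a_0)=V(a_0)$, in agreement with Theorem~\ref{thm:acc}.
\end{proof}

\end{document}
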